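\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\ep{\varepsilon}

\begin{document}

\title[Slow convergence of $p$-harmonic functions]
{Lower bounds for the rate of convergence of $p$-harmonic
functions as $p\to\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in dimensions $d\geq4$ the $p$-harmonic functions with
fixed boundary data may approach their $\infty$-harmonic limit no faster
than $p^{-9/10}(\ln p)^{-2}$. The data are infinitely differentiable and
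the gradient of the limit is bounded away from zero. Thus the
conjectured rate $1/p$ fails by a power of $p$. For any $k$ and
$\alpha<1$, a power of $p$ is also lost in estimates that are uniform
over $C^{k}$ domains and $C^{1,\alpha}$ data.
\end{abstract}

\maketitle

\section{Introduction}

For smooth functions $u$ on subsets of $\bR^{d}$ and $\ep\geq0$ put
$$
\Delta_{\infty}u=D_{i}u\,D_{j}u\,D_{ij}u,\qquad
\cA_{\ep}u=\Delta_{\infty}u+\ep|Du|^{2}\Delta u .
$$
This paper is about the dependence on $\ep$ of solutions of
\begin{equation}\label{eq}
\cA_{\ep}u=0 .
\end{equation}
For $\ep=1/(p-2)$ this is the $p$-Laplace equation, and for $\ep=0$ it is
the $\infty$-Laplace equation. A continuous $u$ is a viscosity solution of
\eqref{eq} if, for $\phi\in C^{2}$, we have $\cA_{\ep}\phi\leq0$ at
interior local maxima of $\phi-u$ and $\cA_{\ep}\phi\geq0$ at its interior
local minima.

Let $\Omega\subset\bR^{d}$ be a bounded domain and let $g$ be a Lipschitz
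function. For $p>d\geq2$ denote by $u_{p}$ the minimizer of
$\int_{\Omega}|Du|^{p}\,dx$ over $g+W^{1,p}_{0}(\Omega)$. We use the
following classical facts (see \cite{BDM,Je,JLM,Li}).

\begin{theorem}\label{known}
The function $u_{p}$ is continuous in $\bar\Omega$, equals $g$ on
$\partial\Omega$, and is a viscosity solution of \eqref{eq} with
$\ep=1/(p-2)$. As $p\to\infty$, it converges uniformly to a Lipschitz
function $u_{\infty}$, which is a viscosity solution of \eqref{eq} with
$\ep=0$. If $U$ is bounded and open, and $u,v\in C(\bar U)$ are both
$p$-harmonic or both $\infty$-harmonic in $U$, then $u-v$ attains its
maximum on $\partial U$.
\end{theorem}

The convergence was made quantitative by Bungert \cite{Bu}. Without any
assumption on $\partial\Omega$, he proved that
$\sup|u_{p}-u_{\infty}|=O(p^{-1/4})$, and that the error is
$O(p^{-1/2})$ if $|Du_{\infty}|$ is bounded away from zero. In the punctured
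ball, where $u_{p}=|x|^{(p-d)/(p-1)}$, the error is of order $1/p$. On this
basis Example 2.1 of \cite{Bu} puts forward the conjecture that $1/p$ is the
true rate, at least when the gradient is bounded away from zero.

The order $1/p$ is also what formal expansion of \eqref{eq} in $\ep$ gives.
For the related $p$-torsion problem it does hold in every bounded domain,
as was recently shown in \cite{BBM}.

We prove that for $d\geq4$ the conjecture is false, and that it stays
false if $1/p$ is replaced with $p^{-\beta}$ for any $\beta>9/10$. To our
knowledge, no example with a polynomial loss relative to $1/p$ was known.

Our examples are perturbations of the polar angle, which is a standard
solution of \eqref{eq} for all $\ep$. Many small obstacles are used to
create a source term in an averaged equation. This idea goes back to
Cioranescu and Murat \cite{CM}; see also Caffarelli and Mellet \cite{CaM}.
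The correctors enter our barriers as in Evans's perturbed test function
method \cite{Ev}. We were also guided by the view of the linearized
$\infty$-Laplacian as the generator of a degenerate diffusion, for which see
\cite{PSSW} and \cite{ES}. No result of these five papers is needed in the
proofs.

\section{Main results}

From now on $d\geq4$ and $m=d-2$. We write points of the half-space
$x^{1}>0$ as
$$
x=(e^{t}\cos\theta,\,e^{t}\sin\theta,\,y),\qquad |\theta|<\pi/2,\quad
y=(y_{1},y')\in\bR\times\bR^{m-1},
$$
and describe sets and functions in the coordinates $(t,\theta,y)$. The
symbols $D$, $\Delta$, $\Delta_{\infty}$ refer to the Cartesian variable
$x$, and subscripts $t,\theta,y$ denote partial derivatives in the new
coordinates. Everything takes place in
$$
Q=\{|t|<1/2,\ |\theta|<1/2,\ 0<y_{1}<1,\ |y'|<1\}.
$$

\begin{theorem}\label{main1}
There exist a domain $\Omega\subset Q$, a function
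$g\in C_{0}^{\infty}(\bR^{d})$, and $c>0$ such that
$|Du_{\infty}|\geq1/4$ {\rm(}a.e.{\rm)} in $\Omega$ and, for all
sufficiently large $p$,
$$
\sup_{\Omega}(u_{\infty}-u_{p})\geq\frac{c}{p^{9/10}(\ln p)^{2}},\qquad
\int_{\Omega}(u_{\infty}-u_{p})_{+}\,dx\geq\frac{c}{p^{9/10}(\ln p)^{4}} .
$$
\end{theorem}

The domain in this theorem is $Q$ with countably many small disjoint bodies
removed. Our second result shows that a loss of a power does not require a
rough boundary.

\begin{theorem}\label{main2}
Let $k\geq2$ be an integer and $\alpha\in(0,1)$. There exist
$\beta<1$, $c>0$, a $C^{\infty}$ domain $\Omega_{0}\subset Q$ diffeomorphic
to a ball and, for each large $p$, a $C^{\infty}$ domain
$\Omega_{p}\subset Q$ and $g_{p}\in C^{\infty}(\bar Q)$ with the following
properties.

{\rm(i)} $\Omega_{p}$ is the image of $\Omega_{0}$ under a diffeomorphism
that tends to the identity in $C^{k}$, and $g_{p}\to\theta$ in
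$C^{1,\alpha}(\bar Q)$, as $p\to\infty$.

{\rm(ii)} The functions $u_{p}$ and $u_{\infty}$ corresponding to
$(\Omega_{p},g_{p})$ satisfy
$$
|Du_{\infty}|\geq1/4\quad\text{{\rm(}a.e.{\rm)}},\qquad
\sup_{\Omega_{p}}(u_{p}-u_{\infty})\geq c\,p^{-\beta}.
$$
\end{theorem}

These theorems are proved in Sections \ref{sec5} and \ref{sec6}.

\begin{remark}
Together with \cite{Bu}, Theorem \ref{main1} places the best exponent of
convergence, for $d\geq4$ and gradients bounded away from zero, in
$[1/2,9/10]$. We do not determine its value, and our constructions do not
apply to $d\leq3$. In Theorem \ref{main2} the domain and the data vary with
$p$. What it excludes is any bound $Np^{-\beta'}$, $\beta'>\beta$, with $N$
controlled by the $C^{k}$ geometry of the domain, the $C^{1,\alpha}$ norm of
the data, and the lower bound of $|Du_{\infty}|$.
\end{remark}

Here is an informal description of the proofs. For small $w$ and small $t$,
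equation \eqref{eq} for $\theta+w$ is close to
$$
w_{t}=w_{\theta\theta}+\Delta_{\infty}^{y}w+\ep\Delta_{y}w,
$$
where $\Delta^{y}_{\infty}$ and $\Delta_{y}$ act in $y$. Thus $t$ plays the
role of time. Prescribe $w=h$ on obstacles whose sizes in $(t,\theta)$ are
$s^{2}\times s$ and which are repeated with periods
$\sigma^{2}\times\sigma$, where $s=\sigma^{3}$. They act as a source of
strength $h$, provided that $h\ll s^{3}$.

Let the obstacles have radius $Y$ in $y$ and period $RY$ in each $y_{i}$.
If $\Delta_{\infty}^{y}$ dominates, the source spreads along rays as if $y$
were one-dimensional, and $w$ grows at the rate $h/R$. If $\ep\Delta_{y}$
dominates, the source is averaged over the volume of a cell, and the rate is
$h/R^{m}$. Since $m\geq2$, the two rates are different.

The slopes $q$ of $w$ in $y$ are given by $q^{3}=hY$, and $\ep\Delta_{y}$
dominates if $q^{2}$ is small compared with $\ep$. The smallest admissible
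$Y$ is about $h^{2/3}$. This leads to $h\approx\ep^{9/10}$.

In Theorem \ref{main2} the obstacles are low bumps on the boundary. They
sustain a thin layer which traps the linearized diffusion near a surface
where the mean of $\Delta_{y}w$ is large. The derivative of the solution
with respect to $\ep$ is, formally, the integral of $\Delta_{y}w$ along this
diffusion, and so it is large too.

Below, $N$ denotes constants that do not depend on the small parameter
$\sigma$, and $O(\cdot)$, $o(\cdot)$ refer to uniform estimates as
$\sigma\downarrow0$.

\section{Auxiliary results about the heat equation}

Take a small $\sigma>0$ and set
$$
s=\sigma^{3},\qquad L=|\ln\sigma|,\qquad
\cL=\partial_{\theta}^{2}-\partial_{t},\qquad
\|(t,\theta)\|=\max(|t|^{1/2},|\theta|).
$$
Let $\varrho_{0}(t,\theta)$ be the distance, with respect to $\|\cdot\|$,
to the lattice $\sigma^{2}\bZ\times\sigma\bZ$. Put
$$
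\varrho=\max(\varrho_{0},s),\qquad\omega=s\varrho^{-3}.
$$
Then $s\leq\varrho\leq\sigma$ and $1\leq\omega\leq s^{-2}$.

\begin{lemma}\label{heat}
For small $\sigma$ there are smooth functions $\Theta,\Theta^{*},\Psi$ of
$(t,\theta)$ and absolute constants $N,N_{0}$ such that, for $|t|\leq1/2$:

{\rm(i)} $\cL\Theta=1$ where $\varrho_{0}\geq s$;

{\rm(ii)} $\cL\Theta^{*}\leq N_{0}$ and $\Theta^{*}\geq-N\sigma^{2}$, and
$\Theta^{*}\geq2$ where $\varrho_{0}\leq2s$;

{\rm(iii)} $\cL\Psi\leq-\omega/L$ and $0\leq\Psi\leq N$;

{\rm(iv)} for $i+j\leq2$,
\begin{equation}\label{der}
|\partial_{\theta}^{i}\partial_{t}^{j}\Theta|
+|\partial_{\theta}^{i}\partial_{t}^{j}\Theta^{*}|
\leq Ns\varrho^{-1-i-2j}=N\omega\varrho^{2-i-2j},
\end{equation}
and the derivatives of $\Psi$ of orders one and two obey the same bounds.
\end{lemma}

\begin{proof}
Fix a smooth $\varphi\geq0$ with unit integral, supported in
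$\{\|\cdot\|<1\}$ and positive on $\{\|\cdot\|\leq1/2\}$. For
$0<\rho\leq\sigma/8$ let $\varphi_{\rho}$ be the periodization, with respect
to our lattice, of $\rho^{-3}\varphi(t/\rho^{2},\theta/\rho)$. We claim that
there are a smooth periodic $G_{\rho}$ and an absolute constant $c>0$ with
\begin{equation}\label{G1}
\cL G_{\rho}=\sigma^{-3}-\varphi_{\rho},\qquad
|\partial_{\theta}^{i}\partial_{t}^{j}G_{\rho}|
\leq N(\varrho_{0}+\rho)^{-1-i-2j}\quad(i+j\leq2),
\end{equation}
\begin{equation}\label{G2}
G_{\rho}\geq c\rho^{-1}I_{\{\varrho_{0}\leq\rho/4\}}-N\sigma^{-1}.
\end{equation}

The claim is invariant under parabolic scaling, so in proving it we work
with the lattice $\bZ^{2}$. Let
$\Gamma_{0}=(4\pi t)^{-1/2}e^{-\theta^{2}/(4t)}I_{t>0}$. Take a smooth
cut-off $0\leq\zeta\leq1$, equal to $1$ on $\{\|\cdot\|\leq1/4\}$ and
supported in $\{\|\cdot\|<1/2\}$. On the torus $-\cL(\zeta\Gamma_{0})$ is
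the Dirac measure plus a smooth function $f$ with mean $-1$. By using
Fourier series we find a smooth periodic $S$ with $\cL S=1+f$. Put
$\Gamma=\zeta\Gamma_{0}+S$ and $G_{\rho}=\Gamma*\varphi_{\rho}$. Then the
equation in \eqref{G1} holds, and
$|\partial_{\theta}^{i}\partial_{t}^{j}\Gamma|\leq
N\varrho_{0}^{-1-i-2j}$.

To get the estimate in \eqref{G1}, differentiate $\Gamma$ if
$\varrho_{0}\geq2\rho$. Otherwise differentiate $\varphi_{\rho}$ and use the
fact that the integral of $\varrho_{0}^{-1}$ over
$\{\varrho_{0}\leq3\rho\}$ is at most $N\rho^{2}$. Next, $S$ is bounded and
$\zeta\Gamma_{0}\geq0$. If $\|(t,\theta)\|\leq\rho/4$, the points
$(t',\theta')$ with $-\rho^{2}/4\leq t'\leq-\rho^{2}/8$,
$|\theta'|\leq\rho/2$ contribute at least $c/\rho$ to
$(\zeta\Gamma_{0})*\varphi_{\rho}$. This gives \eqref{G2}.

Now let $j_{0}$ be the largest integer with $2^{j_{0}}s\leq\sigma/8$, so
that $j_{0}\leq3L$. Define
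$$
\Theta=sG_{s},\qquad\Theta^{*}=N_{0}sG_{8s},\qquad
\Psi=N'\frac{s}{j_{0}}\sum_{j=1}^{j_{0}}G_{2^{j}s}+N''(t+1).
$$
Since $s\sigma^{-3}=1$, assertions (i), (ii), and (iv) follow from
\eqref{G1} and \eqref{G2}, with $N_{0}$ large enough. Furthermore,
$$
\cL\Psi=N'-N''-N'\frac{s}{j_{0}}\sum_{j=1}^{j_{0}}\varphi_{2^{j}s}.
$$
If $\varrho\leq\sigma/32$, there is $j\in[1,j_{0}]$ with
$2\varrho\leq2^{j}s<4\varrho$, and for this $j$ we have
$s\varphi_{2^{j}s}\geq\omega/N$. If $\varrho>\sigma/32$, then
$\omega\leq32^{3}$. Hence (iii) holds if we choose first $N'$ and then
$N''$ sufficiently large.
\end{proof}

\section{Perturbations of the polar angle}

For a $C^{2}$ function $w(t,\theta,y)$ we have
\begin{equation}\label{pol1}
\begin{split}
|D(\theta+w)|^{2}&=e^{-2t}\big[(1+w_{\theta})^{2}+w_{t}^{2}\big]+|w_{y}|^{2},\\
\Delta(\theta+w)&=e^{-2t}(w_{tt}+w_{\theta\theta})+\Delta_{y}w .
\end{split}
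\end{equation}
The identity $2\Delta_{\infty}u=Du\cdot D|Du|^{2}$ then yields
\begin{equation}\label{pol2}
\begin{split}
e^{4t}\Delta_{\infty}(\theta+w)={}&(1+w_{\theta})^{2}\cL w
+2(1+w_{\theta})w_{t}w_{t\theta}+w_{t}^{2}w_{tt}-w_{t}^{3}\\
&+2e^{2t}w_{y}\cdot\big[(1+w_{\theta})w_{y\theta}+w_{t}w_{yt}\big]
+e^{4t}\Delta_{\infty}^{y}w .
\end{split}
\end{equation}
In particular, $\cA_{\ep}\theta=0$ for all $\ep$.

Fix $M\geq1$ and an open set $U\subset Q$. We consider functions
\begin{equation}\label{ansatz}
v=\theta+qYV(z)+h\,\Xi(t,\theta,y),\qquad z=y/Y,\qquad h=q^{3}/Y,
\end{equation}
where $V$ and $\Xi$ are continuous in $\bar U$ and of class $C^{2}$ in $U$.
Derivatives of $V$ are always taken with respect to $z$.

\begin{assumption}\label{ass}
(i) The positive numbers $q,Y,\lambda$ and the number $\ep$ satisfy
$$
\sigma\leq\lambda\leq L^{-2},\quad q\leq\sigma s,\quad q\sigma\leq\lambda Y,
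\quad h\leq\lambda s^{3},\quad\ep=\nu q^{2},\quad0\leq\nu\leq M .
$$

(ii) In $U$ we have $|DV|+|D^{2}V|\leq M$ and $|\Xi_{\theta}|\leq M/s$. All
other derivatives of $\Xi$ of orders one and two satisfy
$$
|\partial_{\theta}^{i}\partial_{t}^{j}D_{y}^{l}\Xi|
\leq M\omega\varrho^{2-i-2j}Y^{-l}.
$$
\end{assumption}

\begin{remark}\label{adm}
By Lemma \ref{heat}, the bounds for $\Xi$ hold, with $M$ independent of
$\sigma$, for $\Psi$. They also hold for the products of $\Theta$ or
$\Theta^{*}$ with functions of $(t,z)$ having bounded $C^{2}$ norm. Since
$\omega\geq1$ and $\omega\varrho^{2}\geq\sigma^{2}$, they hold as well for
functions whose first and second derivatives with respect to
$(t,\theta,\sigma^{2}y/Y)$ are bounded. Every $\Xi$ used below is a sum of
functions of these types.
\end{remark}

Set $\eta=\lambda L^{3/2}$, so that $\eta=o(1)$, and
$$
\cM=\cL\Xi+e^{4t}\Delta_{\infty}V+\nu e^{2t}\Delta V .
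$$

\begin{lemma}\label{comp}
Let Assumption \ref{ass} hold and let $\sigma\leq\sigma_{0}(d,M)$. Let
$u\in C(\bar U)$ be a viscosity solution of \eqref{eq} in $U$.

{\rm(i)} If $\cM\geq-\lambda\omega$ in $U$, then
$\sup_{U}(v-u)\leq\sup_{\partial U}(v-u)+N\eta h$.

{\rm(ii)} If $\cM\leq\lambda\omega$ in $U$, then
$\sup_{U}(u-v)\leq\sup_{\partial U}(u-v)+N\eta h$.

Assertion {\rm(i)} remains true for a continuous $V$ that is touched from
below, at each point, by a $C^{2}$ function satisfying the hypotheses at that
point.
\end{lemma}

\begin{proof}
We first show that, with $N=N(d,M)$,
\begin{equation}\label{cons}
|e^{4t}\cA_{\ep}v-h\cM|\leq N\lambda h\omega .
\end{equation}
Write $v=\theta+w$ and $w=w^{0}+h\Xi$, where $w^{0}=qYV(y/Y)$. By Assumption
\ref{ass},
$$
|w_{t}|+|w_{\theta\theta}|\leq Nh\omega\leq N\lambda s,\qquad
|w_{\theta}|\leq N\lambda s^{2},
$$
$$
|w_{t\theta}|\leq Nh\omega/s,\quad|w_{tt}|\leq Nh\omega/s^{2},\quad
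|w_{y\theta}|\leq Nh\omega\varrho/Y,\quad|w_{yt}|\leq Nh\omega/Y .
$$
Also
$$
h|\Xi_{y}|\leq N\frac{hs}{\varrho Y}
=N\Big(\frac{q\sigma}{Y}\Big)^{2}\frac{q\sigma}{\varrho},
\qquad\text{so that}\qquad
|w_{y}|\leq N\frac{q\sigma}{\varrho}\leq N\sigma^{2}.
$$
Thus all first derivatives of $w$ are $O(\lambda)$. It follows that each of
$$
|w_{\theta}\cL w|,\quad|w_{t}w_{t\theta}|,\quad|w_{t}^{2}w_{tt}|,\quad
|w_{t}|^{3},\quad|w_{y}||w_{y\theta}|,\quad|w_{t}||w_{y}||w_{yt}|
$$
is at most $N\lambda h\omega$. For the last two we use
$q\sigma\leq\lambda Y$, and for the last one also $s\leq\varrho$.

Next, $\cL w=h\cL\Xi$ and $\Delta_{\infty}^{y}w^{0}=h\Delta_{\infty}V$, while
$$
|\Delta_{\infty}^{y}w-\Delta_{\infty}^{y}w^{0}|
\leq N\Big(\frac{q\sigma}{\varrho}\Big)^{2}\frac{h\omega\varrho^{2}}{Y^{2}}
+N\frac{q}{Y}\,\frac{q\sigma}{\varrho}\,\frac{h\omega\varrho^{2}}{Y}
\leq N\lambda^{2}h\omega .
$$
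As for the terms containing $\ep$, we have
$\ep\Delta_{y}w^{0}=\nu h\Delta V$ and
$$
\ep h|\Xi_{yy}|\leq N\frac{q^{2}\sigma^{2}}{Y^{2}}h\omega
\leq N\lambda^{2}h\omega,\qquad
\ep(|w_{tt}|+|w_{\theta\theta}|)\leq N\frac{q^{2}}{s^{2}}h\omega
\leq N\sigma^{2}h\omega .
$$
Finally, $|Dv|^{2}=e^{-2t}(1+O(\lambda))$. Substituting all this in
\eqref{pol1} and \eqref{pol2}, we obtain \eqref{cons}.

To prove (i), apply \eqref{cons} with $\Xi-\eta\Psi$ in place of $\Xi$.
Lemma \ref{heat} (iii) shows that, for small $\sigma$,
$$
e^{4t}\cA_{\ep}(v-\eta h\Psi)\geq
h\omega(-\lambda+\eta/L-N\lambda)=\lambda h\omega(L^{1/2}-N-1)>0 .
$$
Therefore $v-\eta h\Psi-u$ has no local maximum in $U$, and (i) follows since
$0\leq\Psi\leq N$. If $V$ is not smooth, we replace it near a supposed point
of maximum with the touching function. This preserves the maximum, and
\eqref{cons} is a pointwise estimate. For (ii) use $v+\eta h\Psi$.
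\end{proof}

The next lemma provides the lower bounds for the gradients.

\begin{lemma}\label{grad}
There is $\delta_{0}>0$ with the following property. Let $\rho\in(0,1/10)$,
and let $G\subset Q$ be an open set having an exterior ball of radius
$\rho/\delta_{0}$ at each boundary point. Let $g$ be of class $C^{2}$ in the
$\rho$-neighborhood of $G$, and assume that there
$$
|Dg-D\theta|\leq\delta_{0},\qquad|D^{2}g|\leq\delta_{0}/\rho .
$$
If $u\in C(\bar G)$ is $\infty$-harmonic in $G$, $u=g$ on $\partial G$, and
$|u-g|\leq\delta_{0}\rho$ in $G$, then $|Du|\geq1/4$ {\rm(}a.e.{\rm)} in $G$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{bdry}
|u(x)-g(x)|\leq|x-x_{0}|/16\quad\text{if}\quad
x_{0}\in\partial G,\ x\in\bar G,\ |x-x_{0}|\leq\rho .
\end{equation}
Choose Cartesian coordinates in which $x_{0}=0$ and the exterior ball is
centered on the negative $x^{1}$-axis. Then
$x^{1}\geq-\delta_{0}|x|^{2}/(2\rho)$ in $\bar G$. Put $b_{0}=1/400$,
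$a=b_{0}^{3}/100$, and $\delta_{0}=a/3$. For at least one of the values
$b=b_{0}$, $b=10b_{0}$, the distance from $-D_{1}g(0)$ to $[b/2,3b/2]$ is at
least $b_{0}$. With this $b$ consider
$$
\phi(x)=g(0)+Dg(0)\cdot x+b\Big(x^{1}-\frac{(x^{1})^{2}}{4\rho}\Big)
+\frac{a|x|^{2}}{\rho},\qquad|x|\leq\rho .
$$
We have $|D_{1}\phi|\geq b_{0}/2$ and $|D\phi|\leq2$, and so
$$
\rho\Delta_{\infty}\phi=-\tfrac b2(D_{1}\phi)^{2}+2a|D\phi|^{2}
\leq-b_{0}^{3}/8+8a<0 .
$$
In $\bar G\cap\{|x|\leq\rho\}$ we also have
$$
\delta_{0}|x|^{2}/\rho=(a-2\delta_{0})|x|^{2}/\rho\leq\phi-g\leq|x|/16 .
$$
Hence $u\leq\phi$ on the boundary of $G\cap\{|x|<\rho\}$, and therefore
inside. The same argument applies to $-u$ and $-g$, and \eqref{bdry} follows.

Let $R_{\tau}$ be the rotation $\theta\mapsto\theta+\tau$, where
$0<\tau<\rho/2$. Note that $|R_{\tau}x-x|\leq2\tau$ in $\bar Q$. If $x$ is a
boundary point of $G\cap R_{-\tau}G$, then $x$ and $R_{\tau}x$ are in
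$\bar G$ and one of them is in $\partial G$. By \eqref{bdry},
$$
u(R_{\tau}x)-u(x)\geq g(R_{\tau}x)-g(x)-\tau/8\geq\tau/2 .
$$
By the comparison principle $u\circ R_{\tau}-u\geq\tau/2$ in all of
$G\cap R_{-\tau}G$. Thus $u_{\theta}\geq1/2$ and
$|Du|\geq e^{-1/2}/2>1/4$ (a.e.).
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec5}

For $R\geq20$ let $|z|_{R}$ be the distance from $z\in\bR^{m}$ to
$R\bZ^{m}$. Fix a smooth function $\mu_{0}$ with values in $[0,1]$, equal to
$1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$
\mu(z)=\mu_{0}(|z|_{R}),\qquad\mu^{*}(z)=\mu_{0}(|z|_{R}/3).
$$
Fix an absolute constant $a\in(0,1]$ such that $a|\Theta|\leq1/2$. The next
lemma contains the two growth rates mentioned in Section 2.

\begin{lemma}\label{cell}
There are $c_{1}\in(0,1)$ and $c_{2}>0$, depending only on $m$, such that the
following holds for every $R\geq20$ and $|t|\leq1/2$.

{\rm(i)} There is a continuous periodic $V_{-}$ with
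$$
a\mu+e^{4t}\Delta_{\infty}V_{-}\geq c_{1}/R .
$$
Where $V_{-}$ is not smooth, this holds for a smooth function touching
$V_{-}$ from below. The first and second derivatives involved are bounded.

{\rm(ii)} There are a smooth periodic $Z$ and $\nu_{0}\geq1$ such that, for
$\nu\geq\nu_{0}$ and $V_{+}=Z/\nu$,
$$
N_{0}\mu^{*}+e^{4t}\Delta_{\infty}V_{+}+\nu e^{2t}\Delta V_{+}
\leq c_{2}R^{-m}.
$$
\end{lemma}

\begin{proof}
(i) Let $\phi$ be a fixed smooth function on $[0,\infty)$, constant near zero
and equal to $\tau$ for $\tau\geq1$. Put
$$
v_{0}(\tau)=-\phi(\tau)+\frac{\tau^{2}}{4mR},\qquad
V_{-}(z)=b\,v_{0}(|z|_{R}),
$$
with $b>0$. Note that $|z|_{R}<mR$. On $[1,mR]$ we have $v_{0}'\leq-1/2$ and
$(v_{0}')^{2}v_{0}''\geq1/(8mR)$. On $[0,1]$ we have
$|(v_{0}')^{2}v_{0}''|\leq N$, with $N$ independent of $R$.

The function $V_{-}$ is smooth where $|z|_{R}<R/2$. At any other point it is
touched from below by $bv_{0}(|z-z'|)$, where $z'$ is a nearest lattice
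point, because $v_{0}$ decreases on $[1,mR]$. For radial functions
$\Delta_{\infty}v_{0}(|z|)=(v_{0}')^{2}v_{0}''$. Also
$1/8\leq e^{4t}\leq8$. So, if $b$ is small enough, the expression in (i) is
at least $a/2$ for $|z|_{R}\leq1$. It is at least $b^{3}/(64mR)$ for
$|z|_{R}\geq1$.

(ii) The mean $\bar\mu$ of $\mu^{*}$ is at most $12^{m}R^{-m}$. Let $Z$ be a
periodic solution of $\Delta Z=3N_{0}(\bar\mu-\mu^{*})$. Since
$1/3\leq e^{2t}\leq3$, the expression in (ii) is at most
$9N_{0}\bar\mu+8\nu^{-3}|\Delta_{\infty}Z|$. It remains to take $\nu_{0}$
large.
\end{proof}

Put $\gamma_{-}=c_{1}/(3R)$ and $\gamma_{+}=c_{2}R^{-m}$. Since $m\geq2$, we
can and do fix $R$ so large that
\begin{equation}\label{gap}
\gamma_{-}\geq150\gamma_{+}.
\end{equation}
This also fixes $V_{-}$, $Z$, and $\nu_{0}$.

\smallskip
{\em Step 1. The domain and the data.}
For integers $n\geq n_{0}$, where $n_{0}$ is large, set
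$$
\sigma=2^{-n/10},\quad\lambda=L^{-2},\quad q=\sigma^{5},\quad
Y=\sigma^{6}/\lambda,\quad h=h_{n}=\lambda\sigma^{9}.
$$
We omit the index $n$ when possible. Assumption \ref{ass} (i) holds for
bounded $\nu$. Also $qY=o(h)$ and $q^{2}=o(h)$.

Let $S_{n}=Q\cap\{1/(n+1)<y_{1}<1/n\}$. Denote by $r=r_{n}$ the length of the
interval $(1/(n+1),1/n)$ and by $\bar y$ its midpoint. Define
$$
\psi=\tfrac1{25}-t^{2}-\theta^{2}-r^{-2}(y_{1}-\bar y)^{2}-|y'|^{2}.
$$
Divide the $(t,\theta,y)$-space into closed rectangular cells centered at the
points of $\sigma^{2}\bZ\times\sigma\bZ\times RY\bZ^{m}$. Let $U_{n}$ be the
interior of the union of the cells that meet $\{\psi\geq0\}$. Then $U_{n}$ is
contained in
$$
P_{n}=\{|t|,|\theta|,|y'|\leq1/4,\ |y_{1}-\bar y|\leq r/4\}.
$$
Let $K_{n}$ be the closed $s^{2}$-neighborhood, in the Euclidean metric of the
coordinates $(t,\theta,y)$, of the set
$U_{n}\cap\{\varrho_{0}\leq s,\ |z|_{R}\leq2\}$. It consists of one convex
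body inside each cell of $U_{n}$. Since $Y\geq s^{2}$,
\begin{equation}\label{K}
K_{n}\subset\{\varrho_{0}\leq2s,\ |z|_{R}\leq3\}.
\end{equation}

Take $\zeta_{n}\in C_{0}^{\infty}(S_{n})$ with $0\leq\zeta_{n}\leq1$,
$\zeta_{n}=1$ on $P_{n}$, and $|D^{j}\zeta_{n}|\leq N_{j}r_{n}^{-j}$. Set
$$
\Omega=Q\setminus\bigcup_{n\geq n_{0}}K_{n},\qquad
g=\theta+\sum_{n\geq n_{0}}h_{n}\zeta_{n}.
$$
The sets $K_{n}$ accumulate only on $\partial Q$, so $\Omega$ is a domain.
Since $h_{n}$ decays exponentially and $r_{n}^{-1}=n(n+1)$, the function $g$
is infinitely differentiable near $\bar Q$. We extend it to an element of
$C_{0}^{\infty}(\bR^{d})$. By the comparison principle $u_{p}\geq\theta$ and
$u_{\infty}\geq\theta$.

\smallskip
{\em Step 2. The slabs $S_{n}$ do not interact.}
We claim that for large $p$, $\ep=1/(p-2)$, and all integers $j\geq1$,
\begin{equation}\label{planes}
u_{p}\leq\theta+N\ep,\qquad u_{\infty}=\theta\qquad\text{on}\quad
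\bar Q\cap\{y_{1}=1/j\}.
\end{equation}
Let $w=a_{0}(1+t)F$, where $F=(y_{1}-1/j)^{2}+N'\ep$, $0<a_{0}\leq1$, and
$N'\ep\leq1$. By \eqref{pol1} and \eqref{pol2}, in $Q$
$$
e^{4t}\cA_{\ep}(\theta+w)\leq-a_{0}F+Na_{0}^{3}F+Na_{0}\ep,
$$
with an absolute constant $N$. This is negative if $a_{0}$ is small and $N'$
is large. On $\partial Q$ we have $g=\theta\leq\theta+w$. On $K_{n}$ we have
$w\geq a_{0}r_{n}^{2}/32\geq h_{n}$, if $n_{0}$ is large. Thus
$u_{p}\leq\theta+w$ in $\Omega$. This gives the first relation in
\eqref{planes}, and the second one follows by letting $p\to\infty$.

\smallskip
{\em Step 3. A lower bound for $u_{\infty}$.}
Apply Lemma \ref{comp} (i) in $U=U_{n}\setminus K_{n}$ with
$$
\nu=0,\qquad V=V_{-},\qquad\Xi=a\mu\Theta+\gamma_{-}\psi .
$$
At the points of $U$ where $\mu\neq0$ we have $\varrho_{0}>s$. Hence
$\cL(\mu\Theta)=\mu$ in $U$. Also $\cL\psi\geq-3$. By Lemma \ref{cell} (i),
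$\cM\geq c_{1}/R-3\gamma_{-}=0$.

On $\partial K_{n}$ we have $\Xi\leq3/4$, so that
$v\leq\theta+h=u_{\infty}$. The set $\partial U_{n}$ lies on the faces of the
cells. On a face either $\varrho\geq\sigma/2$, and then
$|\Theta|\leq N\sigma^{2}$, or else $\mu=0$. In addition, $\psi\leq0$ on
$\partial U_{n}$. Therefore $v\leq\theta+o(h)\leq u_{\infty}+o(h)$ there. We
conclude that
\begin{equation}\label{low}
u_{\infty}\geq\theta+h\gamma_{-}/50-o(h)\quad\text{on}\quad
E_{n}:=\{\psi\geq1/50,\ \varrho\geq\sigma/4\}\subset U .
\end{equation}

\smallskip
{\em Step 4. An upper bound for $u_{p}$.}
Given a large $p$, choose $n$ so that
$\nu:=\ep/q^{2}=2^{n}/(p-2)$ lies in $[\nu_{0},2\nu_{0}]$. Apply Lemma
\ref{comp} (ii) in $U=S_{n}\setminus K_{n}$ with
$$
V=V_{+},\qquad\Xi=\mu^{*}\Theta^{*}+\gamma_{+}(t+1).
$$
We have $\cL\Xi\leq N_{0}\mu^{*}-\gamma_{+}$, and so $\cM\leq0$ by Lemma
\ref{cell} (ii). On $K_{n}$ we have $\Xi\geq2$ by \eqref{K}, whence
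$v\geq\theta+h=u_{p}$. On $\partial S_{n}$ we have $v\geq\theta-o(h)$, and
$u_{p}\leq\theta+o(h)$ by \eqref{planes}. Since
$|\Theta^{*}|\leq N\sigma^{2}$ on $E_{n}$, we get
\begin{equation}\label{up}
u_{p}\leq\theta+\tfrac32h\gamma_{+}+o(h)\quad\text{on}\quad E_{n}.
\end{equation}

By \eqref{gap}, \eqref{low}, and \eqref{up}, we have
$u_{\infty}-u_{p}\geq\gamma_{+}h_{n}$ on $E_{n}$ for large $p$. Here $h_{n}$
is comparable to $p^{-9/10}(\ln p)^{-2}$. The volume of $E_{n}$ is comparable
to $r_{n}$, that is, to $(\ln p)^{-2}$. This proves both inequalities of the
theorem.

\smallskip
{\em Step 5. The gradient.}
Let $G=S_{n}\setminus K_{n}$. By \eqref{planes}, $u_{\infty}=g$ on
$\partial G$. By comparison $\theta\leq u_{\infty}\leq\theta+h$ in $G$, so
that $|u_{\infty}-g|\leq h\leq s^{3}$. The set $G$ has an exterior ball of
radius $s^{2}/N$ at each boundary point. Furthermore $|D^{2}g|\leq N$, and
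$|Dg-D\theta|\leq\delta_{0}$ if $n_{0}$ is large. So Lemma \ref{grad} applies
with $\rho=s^{5/2}$ and gives $|Du_{\infty}|\geq1/4$ (a.e.) in $G$. In the
remaining part $\{y_{1}>1/n_{0}\}$ of $\Omega$ we have $u_{\infty}=\theta$,
again by \eqref{planes}. This completes the proof of Theorem \ref{main1}.
\qed

\section{Proof of Theorem \ref{main2}}\label{sec6}

We start with the profile of the trapping layer. It depends only on
$(z_{1},z_{2})$. In this section $r=z_{1}-1$, and primes on functions of
$z_{2}$ denote derivatives. Fix $\zeta\in C_{0}^{\infty}(0,2)$ equal to $1$
on $[1/2,3/2]$. For $\delta>0$ put
$$
V(z)=2z_{2}+\zeta(z_{1})\big[\sin z_{2}+\tfrac12A(z_{2})r^{2}\big],\qquad
A=\delta(1-\sin z_{2}).
$$
For $|r|\leq1/2$ we have $V=W+Ar^{2}/2$, where $W=2z_{2}+\sin z_{2}$. Let
$$
\Lambda\phi=D_{i}V\,D_{j}V\,D_{ij}\phi+2D_{ij}V\,D_{i}V\,D_{j}\phi
$$
be the linearization of $\Delta_{\infty}$ at $V$.

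\begin{lemma}\label{trap}
There exist $\delta>0$, $\delta_{1}\in(0,1/2)$, and smooth $2\pi$-periodic
functions $\chi(z_{2})$ and $\kappa(z_{2})\geq1/2$ such that, for
$|r|\leq\delta_{1}$,
$$
|\Lambda\chi+\Delta V-\delta|\leq Nr^{2},\qquad
\Lambda(r^{2}\kappa)\leq-\delta r^{2}/2 .
$$
\end{lemma}

\begin{proof}
Direct computation shows that, as $r\to0$,
$$
\Lambda\chi+\Delta V=(W'^{2}\chi')'+W''+A+O(r^{2}),
$$
$$
\Lambda(r^{2}\kappa)=r^{2}\big[(W'^{2}\kappa')'+4AW'\kappa'
+(4A'W'+6A^{2})\kappa\big]+O(r^{4}).
$$
Since $W'=2+\cos z_{2}\geq1$, the equation $(W'^{2}\phi')'=f$ has a periodic
solution for any smooth periodic $f$ with zero mean. The mean of $W''+A$ is
$\delta$, so we can take $\chi$ with $(W'^{2}\chi')'=\delta-W''-A$.

The mean of $4W'\cos z_{2}$ is $2$. Let $\kappa_{1}$ be a periodic solution
of $(W'^{2}\kappa_{1}')'=4W'\cos z_{2}-2$ and put
$\kappa=1+\delta\kappa_{1}$. As $A'=-\delta\cos z_{2}$, the expression in
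square brackets equals $-2\delta+O(\delta^{2})$. It remains to choose first
$\delta$ and then $\delta_{1}$ small.
\end{proof}

Put $N_{1}=3\sup|\Delta V|$ and $c_{0}=\delta/6$. We will use a small
constant $T\in(0,1/8)$, which depends only on the objects fixed so far and
is chosen in Step 3.

\smallskip
{\em Step 1. The domains and the data.}
Let $J=\max(36k,3/(1-\alpha))+1$. Given a large $p$, define $\ell$ by
$\ep=1/(p-2)=\ell^{2J+2}$, and set
$$
\lambda=\ell^{5},\quad\sigma=\ell^{6},\quad Y=\ell^{J},\quad q=\ell^{J-1}.
$$
Then
$$
s=\ell^{18},\quad h=\ell^{2J-3},\quad\nu=\ep/q^{2}=\ell^{4},\quad
qY=\ell^{2}h,\quad\eta=o(\nu).
$$
Assumption \ref{ass} (i) is satisfied, since $J\geq73$.

Fix a $C^{\infty}$ domain $\Omega_{0}$, diffeomorphic to a ball, that
contains
$$
\{0\leq t\leq2T,\ \theta^{2}+|y'|^{2}\leq1/16,\ 0<y_{1}\leq1/4\}
$$
and is contained in
$\{-T^{2}<t<1/3,\ |\theta|<1/3,\ |y'|<1/3,\ 0<y_{1}<1/3\}$. Take a smooth
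function $b(t,\theta)$ with values in $[0,2]$ such that $b=2$ where
$\varrho_{0}\leq s$, $b=0$ where $\varrho_{0}\geq2s$, and
$\|b\|_{C^{k}}\leq Ns^{-2k}$. Let $\Omega_{p}$ be the image of $\Omega_{0}$
under the map
$$
(t,\theta,y_{1},y')\mapsto(t,\theta,y_{1}+Yb(t,\theta),y').
$$
This map tends to the identity in $C^{k}$, because
$Ys^{-2k}=\ell^{J-36k}\to0$. Define
$$
f=\Delta_{\infty}V,\qquad\Xi_{0}=-e^{4t}f(z)\Theta,\qquad
g=g_{p}=\theta+qYV(z)+h\Xi_{0}.
$$
By \eqref{der} and the inequality $Y\leq s^{2}$,
\begin{equation}\label{data}
|D(g-\theta)|\leq NY\ell^{-3},\qquad|D^{2}(g-\theta)|\leq N\ell^{-3}.
\end{equation}
Also $|g-\theta|\leq Nq$. By interpolation the $C^{1,\alpha}$ norm of
$g-\theta$ is at most $N\ell^{J(1-\alpha)-3}$, which tends to zero. This
proves assertion (i).

\smallskip
{\em Step 2. Global estimates.}
In $\Omega_{p}$ we have $z_{1}>b$, while $f=0$ for $z_{1}\geq2$. Hence
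$f\cL\Theta=f$ in $\Omega_{p}$, and there, for large $p$,
\begin{equation}\label{cancel}
|\cL\Xi_{0}+e^{4t}\Delta_{\infty}V|=4e^{4t}|f\Theta|
\leq N\sigma^{2}\omega\leq\lambda\omega .
\end{equation}
Both parts of Lemma \ref{comp}, used with $0$ in place of $\nu$, now give
\begin{equation}\label{inf}
|u_{\infty}-g|\leq N\eta h=o(\nu h)\quad\text{in}\quad\Omega_{p}.
\end{equation}
The domains $\Omega_{p}$ satisfy a uniform exterior ball condition, since
$k\geq2$. By \eqref{data} and \eqref{inf}, Lemma \ref{grad} applies with
$\rho=\ell^{4}$. Thus $|Du_{\infty}|\geq1/4$ (a.e.).

Next, take $\Xi=\Xi_{0}-N_{1}\nu(t+T^{2})$ in Lemma \ref{comp} (i). By
\eqref{cancel} and the choice of $N_{1}$ we have $\cM\geq-\lambda\omega$.
Also $t+T^{2}\geq0$ on $\partial\Omega_{p}$. Therefore
\begin{equation}\label{rough}
u_{p}\geq g-N_{1}\nu h(t+T^{2})-o(\nu h)\quad\text{in}\quad\bar\Omega_{p}.
\end{equation}

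\smallskip
{\em Step 3. A subsolution in the layer.}
Consider
$$
U=\{0<t<2T,\ \theta^{2}+|y'|^{2}<1/16,\ |r|<\delta_{1},\ z_{1}>b\}
\subset\Omega_{p}.
$$
Let $v$ be the function \eqref{ansatz} with $V$ and $\Xi$ replaced by
$$
\tilde V=V+\nu\chi-\ell r^{2}\kappa,\qquad
\tilde\Xi=\Xi_{0}+\nu(\psi-c_{0}T\Theta^{*}),
$$
where now
$$
\psi=c_{0}t-N_{1}T^{2}-c_{0}(\theta^{2}+|y'|^{2})-(N_{1}+c_{0})t^{2}/(2T).
$$
We claim that
\begin{equation}\label{lin}
|\Delta_{\infty}\tilde V-\Delta_{\infty}V-\nu\Lambda\chi
+\ell\Lambda(r^{2}\kappa)|\leq N(\nu\ell+\ell^{2}r^{2}).
\end{equation}
Indeed, the expression on the left consists of the terms of second and third
order in $\tilde V-V$. Those containing $\nu$ are $O(\nu\ell)$. The others
are $O(\ell^{2}r^{2})$, because for $\Phi=r^{2}\kappa$ both $D_{i}\Phi$ and
$D_{ij}\Phi\,D_{j}V$ are bounded by $N|r|$.

In $U$ we have $\cL\psi\geq-3c_{0}$ and $\cL\Theta^{*}\leq N_{0}$. Also
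$|\Delta\tilde V-\Delta V|\leq N\ell$ and
$1\leq e^{2t}\leq e^{4t}\leq1+NT$. Combining this with \eqref{cancel},
\eqref{lin}, and Lemma \ref{trap}, we find
$$
\cM\geq-\lambda\omega+\nu(\delta-3c_{0}-NT-N\ell)
+r^{2}(\ell\delta/2-N\ell^{2}-N\nu),
$$
where $N$ does not depend on $T$. Fix $T$ so small that
$$
NT\leq\delta/4,\qquad2T(N_{1}+c_{0})\leq c_{0}/16,\qquad
c_{3}:=\frac{c_{0}^{2}T}{2(N_{1}+c_{0})}-N_{1}T^{2}>0 .
$$
Then $\cM\geq-\lambda\omega$ in $U$ for large $p$.

\smallskip
{\em Step 4. The boundary of the layer.}
We have
\begin{equation}\label{diff}
v-g=\nu h(\psi-c_{0}T\Theta^{*})-\ell^{3}hr^{2}\kappa+\nu\ell^{2}h\chi ,
\end{equation}
where the last term is $o(\nu h)$ and $\Theta^{*}\geq-N\sigma^{2}$. We check
that $v\leq u_{p}+o(\nu h)$ on $\partial U$. There are three cases.

If $t=0$, or $t=2T$, or $\theta^{2}+|y'|^{2}=1/16$, then
$\psi\leq-N_{1}(t+T^{2})$. In the last of these cases this follows from the
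second condition on $T$. It remains to use \eqref{rough}.

If $|r|=\delta_{1}$, then $v-g\leq h(N\ell^{4}-\ell^{3}\delta_{1}^{2}/2)$,
whereas $u_{p}-g\geq-N\ell^{4}h$ by \eqref{rough}.

If $z_{1}=b$, the point lies on $\partial\Omega_{p}$, so $u_{p}=g$. Moreover
$b>0$, so that $\varrho_{0}\leq2s$ and $\Theta^{*}\geq2$. Since
$\psi\leq2c_{0}T$, we get $v\leq g+o(\nu h)$.

By Lemma \ref{comp} (i) we conclude that $u_{p}\geq v-o(\nu h)$ in $U$.
Take the point
$$
t=c_{0}T/(N_{1}+c_{0}),\qquad\theta=\sigma/2,\qquad y_{1}=Y,\qquad y'=0 .
$$
Here $\varrho_{0}\geq\sigma/2$, so $b=0$ and the point is in $U$. Also $r=0$,
$\Theta^{*}=o(1)$, and $\psi=c_{3}-o(1)$. By \eqref{diff} and \eqref{inf}, at
this point
$$
u_{p}-u_{\infty}\geq(c_{3}-o(1))\nu h
=(c_{3}-o(1))(p-2)^{-\beta},\qquad\beta=\frac{2J+1}{2J+2}<1 .
$$
This establishes assertion (ii) and finishes the proof of Theorem
\ref{main2}. \qed

\begin{thebibliography}{mm}

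\bibitem{BDM} T. Bhattacharya, E. DiBenedetto, and J. Manfredi,
{\em Limits as $p\to\infty$ of $\Delta_{p}u_{p}=f$ and related extremal
problems}, Rend. Sem. Mat. Univ. Politec. Torino, Special Issue (1989),
15--68.

\bibitem{BBM} F. Bozorgnia, M. Bayrami-Aminlouee, and K. Mamayusupov,
{\em A quantitative convergence rate for torsional creep to the distance
function as $p$ tends to infinity}, arXiv:2609.06534.

\bibitem{Bu} L. Bungert, {\em The convergence rate of $p$-harmonic to
infinity-harmonic functions}, Comm. Partial Differential Equations,
Vol. 48 (2023); arXiv:2302.08462.

\bibitem{CaM} L.A. Caffarelli and A. Mellet, {\em Random homogenization of an
obstacle problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, Vol. 26
(2009), 375--395.

\bibitem{CM} D. Cioranescu and F. Murat, {\em Un terme \'etrange venu
d'ailleurs}, Nonlinear partial differential equations and their
applications, Coll\`ege de France Seminar, Vol. II, Pitman, Boston, 1982,
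98--138.

\bibitem{Ev} L.C. Evans, {\em The perturbed test function method for
viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A,
Vol. 111 (1989), 359--375.

\bibitem{ES} L.C. Evans and C.K. Smart, {\em Adjoint methods for the infinity
Laplacian partial differential equation}, Arch. Ration. Mech. Anal.,
Vol. 201 (2011), 87--113.

\bibitem{Je} R. Jensen, {\em Uniqueness of Lipschitz extensions: minimizing
the sup norm of the gradient}, Arch. Rational Mech. Anal., Vol. 123 (1993),
51--74.

\bibitem{JLM} P. Juutinen, P. Lindqvist, and J.J. Manfredi, {\em On the
equivalence of viscosity solutions and weak solutions for a quasi-linear
equation}, SIAM J. Math. Anal., Vol. 33 (2001), 699--717.

\bibitem{Li} P. Lindqvist, ``Notes on the infinity Laplace equation'',
SpringerBriefs in Mathematics, Springer, 2016.

\bibitem{PSSW} Y. Peres, O. Schramm, S. Sheffield, and D.B. Wilson,
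{\em Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc., Vol. 22
(2009), 167--210.

\end{thebibliography}
\end{document}
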